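\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
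\DeclareMathOperator{\Nrd}{Nrd}

\title{Fano varieties with prescribed Brauer group\\ and Brauer--Manin pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Brauer groups, and which Brauer--Manin pairings, occur on
smooth Fano varieties over a number field. Every finite abelian group $A$ is
the Brauer group modulo constants of such a variety, and the adelic points can
have any non-empty image in the dual of $A$. The first step is to show that
every torsor under a torus, over any field, is stably birational to a smooth
toric Fano variety. The realization theorem holds for Calabi--Yau varieties too.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Brauer group is one of the main links between the geometry and the
arithmetic of Fano varieties. It obstructs stable rationality, and over a
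number field it is expected to account for all failures of the Hasse principle.
Here a \emph{Fano variety} is always smooth, projective and geometrically
integral, with ample anticanonical bundle. If $V$ is a Fano variety over a
number field $k$, then $\Br V/\Br k$ is finite, and the Brauer--Manin pairing
is a map
\[
\varphi_V\colon V(\mathbb{A}_k)\longrightarrow (\Br V/\Br k)^\vee,\qquad
(x_v)_v\longmapsto\Big(\alpha\mapsto\sum_v \inv_v\alpha(x_v)\Big),
\]
where $A^\vee=\Hom(A,\QQ/\ZZ)$. Rational points are sent to zero. A subgroup
$B\subset\Br V/\Br k$ obstructs the Hasse principle when $V$ has adelic points
and the image of $\varphi_V$ misses the annihilator $B^\perp$.

For del Pezzo surfaces the possible groups form a finite list, in which only
the primes $2$, $3$ and $5$ appear (see \cite{Corn}). Over $\CC$, Beauville
asked whether a Fano variety can have a non-trivial Brauer group at all, and
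Ottem and Rennemo found examples with group $\ZZ/2$ (\cite{OR}). Much more is
known if the Fano condition is dropped. Berg, Pagano, Poonen, Stoll,
Triantafillou, Viray and Vogt constructed conic bundles on which the
obstruction needs arbitrarily many classes of order two (\cite{BPP}). Liang and
Liu then realized any finite abelian group, with any prescribed smallest
obstructing subgroup, on normic bundles over the line (\cite{LL}). These
constructions give no control of the anticanonical bundle of a smooth model.

This leaves the problem of deciding which groups and which pairings occur on
Fano varieties. We show that there is no restriction.

\begin{theorem}\label{thmmain}
Let $k$ be a number field, $A$ a finite abelian group, $\Omega\subset A^\vee$ a
non-empty subset and $r$ a positive integer. There exist a Fano variety $Z$
over $k$, with $K_Z$ divisible by $r$ in $\Pic Z$, and an isomorphism
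$\Br Z/\Br k\cong A$ under which the image of $\varphi_Z$ is $\Omega$. The
variety $Z$ has a rational point if and only if $0\in\Omega$.

The same statement holds with a Calabi--Yau variety in place of a Fano variety.
\end{theorem}

By a \emph{Calabi--Yau variety} we mean a smooth projective variety of
dimension at least three which is geometrically simply connected, has trivial
canonical bundle, and has $H^i(\cO)=0$ in all intermediate degrees.

Take $\Omega=A^\vee\setminus B_0^\perp$ for a subgroup $B_0\neq0$. Then
$B^\perp$ misses $\Omega$ exactly when $B\supset B_0$, which gives:

\begin{corollary}
Let $0\neq B_0\subset A$ be finite abelian groups. Over any number field there
is a Fano variety $Z$ with $\Br Z/\Br k\cong A$ on which a subgroup obstructs
the Hasse principle if and only if it contains $B_0$.
\end{corollary}

The variety $Z$ will be a hypersurface in a toric Fano variety, so we first
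need toric Fano varieties with complicated arithmetic. Fano compactifications
of tori over non-closed fields were studied by Voskresenski\u{\i} and Klyachko
(\cite{VK}), and a given torus need not have one (Remark \ref{remneeded}). The
difficulty disappears up to stable birational equivalence.

\begin{theorem}\label{thmtori}
Let $k$ be any field, $E$ a torsor under a $k$-torus and $r$ a positive
integer. Then $E$ is stably birational over $k$ to a toric Fano variety $X$
whose canonical class is geometrically divisible by $r$. One can choose $X$ so
that the complex toric manifold with the same fan is K\"ahler--Einstein.
\end{theorem}

Both theorems come from balancing the degree of a system of equations against
the canonical class of the ambient space. In Section \ref{sectori} we exhibit a
smooth compactification of $E$ as the zero locus of a section of a vector
bundle on a larger toric variety. The determinant of the bundle is chosen so
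that the larger variety is Fano. In Section \ref{secbrauer} we apply this to
norm one tori. In Section \ref{sechyp} we use reduced norms of division
algebras to confine the local points of a hypersurface. The degree of the
hypersurface grows like the square root of the ambient dimension, while the
anticanonical class grows linearly, so the hypersurface is still Fano.

The operation on fans that we use is known as canonical extension or simplicial
wedge; see Ewald \cite{Ewald}, Bahri, Bendersky, Cohen and Gitler \cite{BBCG},
and Choi and Park \cite{CP}. That a suitable wedge is Fano is elementary and
may be known to specialists over $\CC$; we need it compatibly with the Galois
action. The arithmetic of tori used below is due to Tate, Voskresenski\u{\i},
and Colliot-Th\'el\`ene and Sansuc (\cite{CTS77}). Controlling the obstruction
through the image of $\varphi_V$ is the approach of \cite{BPP}, and the use of
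reduced norms as anisotropic forms is classical.

All the varieties in Theorem \ref{thmmain} have trivial Brauer group over
$\bar k$. We therefore do not answer the question whether a \emph{complex} Fano
variety can have odd torsion in its Brauer group. We also make no attempt to
minimize the dimension or the Picard number.

\section{Preliminaries}

We collect here the results that will be used without proof. General references
are \cite{CLS} for toric varieties and \cite{CTSk} for Brauer groups.

\subsection{Toric varieties over a field}

Let $k$ be a field, $\bar k$ a separable closure and $\Gamma=\Gal(\bar k/k)$.
We write $\overline V=V\times_k\bar k$. Let $T$ be a $k$-torus, with character
lattice $M$ and cocharacter lattice $N$. It is \emph{anisotropic} if
$M^\Gamma=0$. It is \emph{quasi-trivial} if $\Gamma$ permutes a basis of $M$;
in that case $T$ is an open subset of an affine space, and $H^1(K,T)=0$ for
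every extension $K/k$.

By a \emph{fan for $T$} we mean a smooth, projective, $\Gamma$-invariant fan
$\Sigma$ in $N_\RR$. Every torus has one (\cite{CTHS}). If $I$ is the
$\Gamma$-set of rays of $\Sigma$, there is an exact sequence of
$\Gamma$-lattices
\begin{equation}\label{eqseq}
0\to M\to \ZZ^I\to P\to 0 .
\end{equation}
Let $d_i\in P$ be the image of the $i$-th basis vector. Given a $T$-torsor $E$,
Galois descent produces a smooth projective $k$-variety $Y=Y(E,\Sigma)$
containing $E$ as a dense open subset, such that $\overline Y$ is the usual
toric variety of $\Sigma$. These are our toric varieties. They have the
following properties.

\begin{itemize}
\item[(T1)] $\Pic\overline Y=P$ as a $\Gamma$-module, and $-K_Y=\sum_i d_i$.
Ample classes are very ample.

\item[(T2)] If $\theta\in P$ is ample, then
\[
\Delta(\theta)=\Big\{x\in\RR_{\geq0}^I \;\Big|\; \sum_i x_id_i=\theta\Big\}
\]
is a lattice polytope with normal fan $\Sigma$ and facets $\{x_i=0\}$, $i\in I$.
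At each vertex $x$, the $d_i$ with $x_i\neq0$ form a $\ZZ$-basis of $P$.

\item[(T3)] Let $1\to T_P\to R\to T\to1$ be the sequence of tori dual to
\eqref{eqseq}. The map $R\to T$ extends to a $T_P$-torsor
$\cT\to Y(T,\Sigma)$, given by Cox's quotient presentation, whose type
$P\to\Pic\overline Y$ is an isomorphism (see \cite[\S2]{CTS87}).
\end{itemize}

\subsection{Brauer groups}

Let $V$ be a smooth projective geometrically integral variety over a field $K$
of characteristic zero, with $\Br\overline V=0$. The last condition holds if
$\overline V$ is rational. For $K\subset\CC$ it also holds if $H^2(V,\cO_V)=0$
and $H_2(V(\CC),\ZZ)$ is torsion free. We write $\Br V/\Br K$ for the cokernel
of $\Br K\to\Br V$.

\begin{itemize}
\item[(B1)] The Hochschild--Serre spectral sequence gives a functorial
injection
\[
\Br V/\Br K\to H^1(K,\Pic\overline V).
\]
It is bijective if $V(K)\neq\emptyset$ or if $K$ is a number field.

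\item[(B2)] Let $\cT\to V$ be a torsor under a torus with character lattice
$P$, of type $\lambda\colon P\to\Pic\overline V$. For $a\in H^1(K,P)$, the map
in (B1) sends $a\cup[\cT]\in\Br V$ to $\pm\lambda_*a$
(\cite[Theorem 4.1.1]{Sko}).

\item[(B3)] Suppose that $K$ is a $p$-adic field. Each $\alpha\in\Br V$ is
locally constant on $V(K)$. For a torus $T_P$ with character lattice $P$, the
cup product
\[
H^1(K,P)\times H^1(K,T_P)\to\Br K=\QQ/\ZZ
\]
is a perfect pairing of finite groups (\cite[Chapter VII]{NSW}).
\end{itemize}

\section{Fano models of tori}\label{sectori}

Let $T$ be a torus of positive dimension over an arbitrary field $k$. Fix a fan
$\Sigma$ for $T$, with $I$, $P$ and $d_i$ as above.

\begin{definition}
A function $m\colon I\to\ZZ_{>0}$ is \emph{admissible} if it is
$\Gamma$-invariant and the class $\sum_i m_id_i$ is ample on the toric variety
of $\Sigma$. We put $|m|=\sum_i m_i$.
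\end{definition}

The main result of this section is the following.

\begin{theorem}\label{thmwedge}
Let $m$ be admissible. There are a quasi-trivial torus $Q$ of dimension
$|m|-|I|$ and a fan $\Sigma_m$ for $T\times Q$ such that, for every $T$-torsor
$E$, the variety $X=Y(E\times Q,\Sigma_m)$ satisfies:
\begin{enumerate}
\item[(i)] $\Pic\overline X\cong P$ as a $\Gamma$-module, and
$\dim X=|m|-\rank P$;
\item[(ii)] $-K_X=\sum_i m_id_i$, and this class is ample on $X$;
\item[(iii)] if $T$ is anisotropic, the complex toric manifold of $\Sigma_m$ is
K\"ahler--Einstein.
\end{enumerate}
\end{theorem}

\subsection{Construction}

We start by checking that the theorem is not vacuous.

\begin{lemma}\label{lemadm}
Admissible functions exist, and positive integer multiples of admissible
functions are admissible.
\end{lemma}

\begin{proof}
The sum of the finitely many Galois conjugates of an ample class is an
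invariant ample class $\theta$. The group $\Gamma$ permutes the vertices of
$\Delta(\theta)$, so their average $x$ is a $\Gamma$-invariant rational point
of the relative interior. By (T2) all its coordinates are positive. If $c>0$ is
a common denominator, then $m=cx$ satisfies $\sum_i m_id_i=c\theta$, and so is
admissible. The second assertion is clear.
\end{proof}

The next lemma is a converse of (T2).

\begin{lemma}\label{lemgale}
Let $(d_j)_{j\in J}$ be a finite family generating a lattice $P$, let $M_J$ be
the kernel of $\ZZ^J\to P$, and let $\theta\in P$. Suppose that
\[
\Delta=\Big\{x\in\RR^J_{\geq0}\;\Big|\;\sum_j x_jd_j=\theta\Big\}
\]
is non-empty and bounded, and that
\begin{enumerate}
\item[(a)] at each vertex $x$, the $d_j$ with $x_j\neq0$ form a $\ZZ$-basis of
$P$;
\item[(b)] each coordinate vanishes at some vertex.
\end{enumerate}
Then the normal fan of $\Delta$ in $\Hom(M_J,\RR)$ is smooth and projective.
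Its rays are in bijection with $J$, and their primitive generators are the
coordinate functions. The associated toric variety has Picard group $P$ and
anticanonical class $\sum_j d_j$, and $\theta$ is ample on it.
\end{lemma}

\begin{proof}
Let $x$ be a vertex, with support $J'\subset J$. By (a), the projection to
$\RR^{J\setminus J'}$ maps the affine space $\{\sum_j x_jd_j=\theta\}$
isomorphically onto $\RR^{J\setminus J'}$, and its integral points onto
$\ZZ^{J\setminus J'}$. It sends $x$ to the origin. The coordinates in $J'$ are
positive near $x$, so $\Delta$ is identified near $x$ with the positive
orthant.

Thus $\Delta$ is a smooth lattice polytope of full dimension in its affine
space. Its facets through $x$ are the pairwise distinct faces $\{x_j=0\}$,
$j\notin J'$, and the corresponding coordinate functions form a basis of
$\Hom(M_J,\ZZ)$. By (b), every $j$ defines a facet. Distinct indices define
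distinct facets, as one sees at a vertex of either facet.

It follows that $0\to M_J\to\ZZ^J\to P\to0$ is the sequence \eqref{eqseq} of
the normal fan. Finally, $\Delta$ is a translate of the polytope of a toric
divisor of class $\theta$, so $\theta$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwedge}]
Put $\theta=\sum_i m_id_i$, and repeat each $d_i$ exactly $m_i$ times:
\[
J=\{(i,a)\mid i\in I,\ 1\leq a\leq m_i\},\qquad d_{(i,a)}=d_i .
\]
The group $\Gamma$ acts on $J$ through the first index. Let
$\Delta_m\subset\RR^J$ be the polyhedron attached to these data in Lemma
\ref{lemgale}. Summation over $a$ maps $\Delta_m$ onto $\Delta(\theta)$, so
$\Delta_m$ is non-empty and bounded.

A point of such a polyhedron is a vertex exactly when the vectors indexed by
its support are linearly independent. Hence a vertex of $\Delta_m$ involves at
most one index $(i,a)$ for each $i$, and it maps to a vertex of
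$\Delta(\theta)$. Conversely, each vertex of $\Delta(\theta)$ lifts to a vertex
of $\Delta_m$ supported on indices $(i,1)$. Conditions (a) and (b) now follow
from (T2). Let $\Sigma_m$ be the normal fan of $\Delta_m$. It is
$\Gamma$-invariant because $\theta$ is.

Embed $\ZZ^I$ in $\ZZ^J$ by $e_i\mapsto e_{(i,1)}$. Then
\[
M_J=M\oplus\bigoplus_{i\in I,\ a\geq2}\ZZ\,\big(e_{(i,a)}-e_{(i,1)}\big)
\]
as $\Gamma$-lattices, and $\Gamma$ permutes the displayed basis of the second
summand. So $M_J$ is the character lattice of $T\times Q$, with $Q$
quasi-trivial of dimension $|m|-|I|$. Lemma \ref{lemgale} and (T1) give (i).
They also give (ii), since $\sum_{j\in J}d_j=\theta$.

For (iii) we use the theorem of Batyrev and Selivanova \cite{BS}: a complex
toric Fano manifold is K\"ahler--Einstein if the automorphism group of its fan
fixes no non-zero character. The fan $\Sigma_m$ is preserved by $\Gamma$, and
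by the permutations of the second index for each fixed $i$. Let $y\in M_J$ be
fixed by all of these. Then $y_{(i,a)}=y_i$ is independent of $a$, and
$(m_iy_i)_{i\in I}$ lies in $M^\Gamma=0$. Hence $y=0$.
\end{proof}

\begin{remark}
The face of $\Delta_m$ on which all $x_{(i,a)}$ with $a\geq2$ vanish is
$\Delta(\theta)$. So the toric variety $\overline Y$ of $\Sigma$ is the zero
locus in $\overline X$ of a section of
$\mathcal F=\bigoplus_i\cO(d_i)^{\oplus(m_i-1)}$. Statement (ii) is the
adjunction formula $-K_X|_{\overline Y}=-K_Y+c_1(\mathcal F)$.
\end{remark}

\subsection{Stable birational types}

\begin{proof}[Proof of Theorem \ref{thmtori}]
Let $E$ be a torsor under $T$, and let $T_0\subset T$ be the maximal split
subtorus. By Hilbert's Theorem 90, the $T_0$-torsor $E\to E/T_0$ is generically
trivial. So we may replace $(T,E)$ by $(T/T_0,E/T_0)$ and assume that $T$ is
anisotropic. If $T$ is trivial, take $X=\PP^{2r-1}$.

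Otherwise choose a fan for $T$ and an admissible function $\mu$, and apply
Theorem \ref{thmwedge} to $m=r\mu$. The resulting Fano variety has $E\times Q$
as a dense open subset, and $Q$ is $k$-rational. The other assertions follow
from (ii) and (iii).
\end{proof}

\begin{remark}\label{remneeded}
The factor $Q$ cannot be omitted. A toric Fano variety of dimension $n$ has at
most $3n$ rays, by Casagrande \cite{Cas}. Let $\Gamma$ act on the rank $8$
lattice $N=\ZZ[\zeta_{30}]$ through a cyclic quotient of order $30$, by
multiplication by roots of unity. Every non-zero orbit has $30>24$ elements, so
this torus has no equivariant Fano compactification.
\end{remark}

\section{Brauer groups of toric Fano varieties}\label{secbrauer}

\begin{notation}
From now on the characteristic is zero. We write $X_m=Y(T\times Q,\Sigma_m)$
for the variety of Theorem \ref{thmwedge} attached to the trivial torsor, and
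$1$ for the identity of $T\times Q$. For $X=X_m$ put
\[
B(X)=\{\alpha\in\Br X\mid\alpha(1)=0\},
\]
so that $\Br X=\Br k\oplus B(X)$. If $k$ is a number field and $v$ is a place
of $k$, define
\[
\ev_v\colon X(k_v)\to B(X)^\vee,\qquad
x\mapsto\big(\alpha\mapsto\inv_v\alpha(x)\big).
\]
\end{notation}

\begin{theorem}\label{thmambient}
Let $k$ be a number field and $A\neq0$ a finite abelian group. There are a
$k$-torus $T$ of positive dimension, a fan $\Sigma$ for $T$, a finite set $S_0$
of finite places and a place $v_0\in S_0$ such that, for every admissible $m$,
the Fano variety $X=X_m$ satisfies:
\begin{enumerate}
\item[(i)] $B(X)\cong A$;
\item[(ii)] $\ev_v=0$ for all places $v\notin S_0$;
\item[(iii)] $\ev_{v_0}$ is surjective.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first is classical (see \cite{CTS77}), and we
include the short argument.

\begin{lemma}\label{lemnorm}
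Let $L/k$ be a finite Galois extension with group $G$. Let
$T=R^1_{L/k}\Gm$ be the norm one torus, and let $P$ be the lattice
\eqref{eqseq} of a fan for $T$. Then $H^1(H,P)\cong H^3(H,\ZZ)$ for every
subgroup $H\subset G$. This group is zero if $H$ is cyclic, and is $\ZZ/n$ if
$H\cong(\ZZ/n)^2$.
\end{lemma}

\begin{proof}
Since $H^1(H,\ZZ^I)=0$, the sequence \eqref{eqseq} identifies $H^1(H,P)$ with
the kernel of $H^2(H,M)\to H^2(H,\ZZ^I)$. The sequence
$0\to\ZZ\to\ZZ[G]\to M\to0$ gives $H^2(H,M)\cong H^3(H,\ZZ)$. In particular
$H^2(C,M)=0$ for every cyclic subgroup $C$.

By Shapiro's lemma, $H^2(H,\ZZ^I)$ is the sum of the groups
$\Hom(H_i,\QQ/\ZZ)$, where $H_i$ runs over the stabilizers of representatives
of the $H$-orbits in $I$. A class in it which vanishes on all cyclic subgroups
is therefore zero. So the map $H^2(H,M)\to H^2(H,\ZZ^I)$ vanishes, which proves
the first assertion. The value of $H^3((\ZZ/n)^2,\ZZ)$ follows from the
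K\"unneth formula.
\end{proof}

\begin{lemma}\label{lemfield}
Let $k$ be a number field and $n\geq2$. There are a Galois extension $L/k$ with
group $(\ZZ/n)^2$ and a finite place $v_0$ of $k$ whose decomposition group is
all of $\Gal(L/k)$.
\end{lemma}

\begin{proof}
For a prime $\ell\equiv1\pmod n$, let $K_\ell\subset\QQ(\zeta_\ell)$ be the
subfield of degree $n$. It is cyclic over $\QQ$ and totally ramified at $\ell$.
Let $k'$ be the Galois closure of $k(\zeta_n)$ over $\QQ$, and choose such an
$\ell$ unramified in $k'$. Then $k'$ and $K_\ell$ are linearly disjoint. By
Chebotarev's theorem there is a prime $\ell'\nmid n$ which splits completely in
$k'$ and is inert in $K_\ell$. In particular $\ell'\equiv1\pmod n$.

Let $v_0$ be a place of $k$ above $\ell'$, so that $k_{v_0}=\QQ_{\ell'}$. Over
this field, $K_\ell$ generates an unramified extension of degree $n$, and
$K_{\ell'}$ generates a totally ramified one of degree $n$. Hence
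$L=kK_\ell K_{\ell'}$ has local degree $n^2$ at $v_0$. As $\Gal(L/k)$ embeds in
$(\ZZ/n)^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmambient}]
Write $A=\bigoplus_j\ZZ/n_j$ with all $n_j\geq2$, and let $n$ be the exponent
of $A$. Take $L$ and $v_0$ from Lemma \ref{lemfield}, and let $L_j\subset L$ be
the subextension with group $G_j=(\ZZ/n_j)^2$. Put
\[
T=\prod_j R^1_{L_j/k}\Gm ,
\]
and let $\Sigma$ be a product of fans for the factors. Then
$P=\bigoplus_jP_j$, where $\Gamma$ acts on $P_j$ through $G_j$. Let $S_0$ be
the set of places whose decomposition group in $L/k$ is not cyclic. It is a
finite set of finite places, and it contains $v_0$.

Let $K$ be $k$ or a completion of $k$, and let $H_j\subset G_j$ be the image of
the absolute Galois group of $K$. As $P_j$ is torsion free, inflation gives
\[
H^1(K,P)=\bigoplus_jH^1(H_j,P_j).
\]
By Lemma \ref{lemnorm}, $H^1(k,P)\cong A$ and $H^1(k_v,P)=0$ for
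$v\notin S_0$. The restriction $H^1(k,P)\to H^1(k_{v_0},P)$ is bijective,
because $H_j=G_j$ for $K=k_{v_0}$.

By Theorem \ref{thmwedge}, $\Pic\overline X=P$. Apply (T3) to $T\times Q$ and
$\Sigma_m$. We get an exact sequence $1\to T_P\to R\to T\times Q\to1$, with $R$
quasi-trivial, and a torsor $\cT\to X$ whose fibre over $1$ is trivial. By (B1)
and (B2), the map $a\mapsto a\cup[\cT]$ is an isomorphism
$H^1(K,P)\to B(X_K)$, compatible with extension of $K$. This proves (i) and
(ii).

For $x\in(T\times Q)(k_{v_0})$, the value of $a\cup[\cT]$ at $x$ is
$a\cup\partial x$, where
\[
\partial\colon(T\times Q)(k_{v_0})\to H^1(k_{v_0},T_P)
\]
is the connecting map. This map is surjective, since $H^1(k_{v_0},R)=0$. By
(B3), every character of $H^1(k_{v_0},P)=H^1(k,P)$ is therefore of the form
$\ev_{v_0}(x)$. This proves (iii).
\end{proof}

The proof of (i) only used the existence of a Galois extension with group
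$(\ZZ/n)^2$. So it also gives the following.

\begin{corollary}
Let $A$ be a finite abelian group of exponent $n$, and let $K$ be a field of
characteristic zero which has a Galois extension with group $(\ZZ/n)^2$. There
is a toric Fano variety $X$ over $K$ with $\Br X\cong\Br K\oplus A$. In
particular, every finite abelian group is the Brauer group of a Fano variety
over $\CC(t)$.
\end{corollary}

For the last assertion, adjoin $n$-th roots of $t$ and $t-1$, and recall that
$\Br\CC(t)=0$.

\section{Fano and Calabi--Yau hypersurfaces}\label{sechyp}

We now prove Theorem \ref{thmmain}. If $A=0$, we can take $\PP^{2r-1}$ in the
Fano case and the Fermat quintic threefold in the Calabi--Yau case. So let
$A\neq0$. We allow the value $r=0$, which will give the Calabi--Yau variety.

\subsection{Choice of the ambient space}

Take $T$, $\Sigma$, $S_0$ and $v_0$ from Theorem \ref{thmambient}. Fix an
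admissible function $\mu$, and put $\theta=\sum_i\mu_id_i$. We first introduce
a finite scheme which will provide local points at almost all places.

\begin{lemma}\label{lemW}
There is a reduced closed subscheme $W_0\subset\mathbb{A}^1_k$ of degree $6$
such that
\[
S=\{v\mid W_0(k_v)=\emptyset\}
\]
is a finite set of finite places containing $S_0$.
\end{lemma}

\begin{proof}
At a finite place, $k_v^*/k_v^{*2}$ has order at least $4$. By weak
approximation there are $a,b\in k^*$ which are independent modulo squares at
every $v\in S_0$. Define $W_0$ by
\[
(t^2-a)(t^2-b)(t^2-ab)=0 .
\]
It has no $k_v$-point exactly when the decomposition group of $v$ in
$k(\sqrt a,\sqrt b)$ is $(\ZZ/2)^2$. Such a place is finite and ramified.
\end{proof}

Put $\delta=6+|A|$. Choose an integer $e\geq2$ so large that
\begin{equation}\label{eqe}
e^2\geq(e\delta+r)\,|\mu| ,
\end{equation}
and let $X=X_m$ with $m=(e\delta+r)\mu$. Enlarging $e$, we may assume that
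$\dim X\geq4$. We identify $B(X)$ with $A$.

Since $X$ has a rational point, the invariant class $\theta$ is the class of a
line bundle $\cO(1)$ on $X$. By Theorem \ref{thmwedge}, (T1) and \eqref{eqe},
this line bundle is very ample and
\begin{equation}\label{eqbalance}
\omega_X^{-1}=\cO(e\delta+r),\qquad \dim X<e^2 .
\end{equation}
We will use repeatedly that a finite subscheme of length at most $\delta+1$
imposes independent conditions on the sections of $\cO(j)$ for all
$j\geq\delta$. This holds on projective space, and hence on $X$.

The torus $Q$ is a dense open subset of an affine space of positive dimension.
Embedding $W_0$ in that space and translating by a general $k$-vector, we
regard $W_0$ as a subscheme of $\{1\}\times Q\subset X$. Put
\[
W=\begin{cases}W_0\cup\{1\}&\text{if }0\in\Omega,\\
W_0&\text{if }0\notin\Omega,\end{cases}
\qquad\qquad
\mathcal V=H^0\big(X,\mathcal I_W(e\delta)\big).
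\]
Finally, put $\Omega_{v_0}=\Omega$, and $\Omega_v=\{0\}$ for the other places
$v\in S$.

\subsection{Local equations}

\begin{proposition}\label{proplocal}
For every $v\in S$ there is a non-empty open subset
$\mathcal U_v\subset\mathcal V\otimes_kk_v$, for the $v$-adic topology, such
that every $f\in\mathcal U_v$ satisfies
\[
\ev_v\big(\{x\in X(k_v)\mid f(x)=0\}\big)=\Omega_v .
\]
\end{proposition}

\begin{proof}
By Theorem \ref{thmambient}(iii) and the equality $\ev_v(1)=0$, there is a set
$F_v\subset X(k_v)$ which $\ev_v$ maps bijectively onto $\Omega_v$. We choose
it to contain $1$ whenever $0\in\Omega_v$. Let $F\subset X_{k_v}$ be the reduced
union of $F_v$ and $W_0$. It contains $W$ and has degree at most $\delta$.
Since $v\in S$, we have $F(k_v)=F_v$.

The sections of $\mathcal I_F(\delta)$ have no base point outside $F$. As
$\dim X<e^2$ and $k_v$ is infinite, we can choose sections
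$g_1,\dots,g_{e^2}$ of $\mathcal I_F(\delta)$ over $k_v$ whose common zero set
is $F$.

The place $v$ is finite, so there is a central division algebra $D$ of degree
$e$ over $k_v$. Let $\varepsilon_1,\dots,\varepsilon_{e^2}$ be a basis of $D$.
In this basis the reduced norm is a form of degree $e$ in $e^2$ variables with
no non-trivial zero over $k_v$. Therefore
\[
f_0=\Nrd\Big(\sum_jg_j\varepsilon_j\Big)\in\mathcal V\otimes_kk_v
\]
is a section whose zeroes in $X(k_v)$ are exactly the points of $F_v$. It
vanishes to order at least $e\geq2$ at each of them.

By (B3), the set $C=X(k_v)\setminus\ev_v^{-1}(\Omega_v)$ is compact, and $f_0$
has no zero on it. Hence there is an open neighbourhood $\mathcal U'$ of $f_0$
in $\mathcal V\otimes_kk_v$ whose elements have no zero on $C$.

For each $x\in F_v$, adding a tangent vector at $x$ to $F$ gives a scheme of
length at most $\delta+1$. So some section of $\mathcal I_F(e\delta)$ has
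non-zero differential at $x$. A general section $h$ of $\mathcal I_F(e\delta)$
has this property at all points of $F_v$. For a small $\eta\in k_v^*$, the
section $f_1=f_0+\eta h$ lies in $\mathcal U'$, and it vanishes with non-zero
differential at every $x\in F_v$.

By the implicit function theorem, every $f$ close enough to $f_1$ has a zero in
each of the open sets $\ev_v^{-1}(\omega)$, $\omega\in\Omega_v$. A small
neighbourhood of $f_1$ in $\mathcal U'$ is the required $\mathcal U_v$.
\end{proof}

\subsection{The global hypersurface}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The scheme $W$ is reduced of degree at most $\delta$. So the linear system
$\mathcal V$ has no base point outside $W$, and its general member has non-zero
differential at every geometric point of $W$. By Bertini's theorem, the
sections with smooth zero locus form a non-empty Zariski open subset of
$\mathcal V$.

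A non-empty Zariski open subset of an affine space satisfies weak
approximation, and its $k_v$-points are dense in those of the affine space. We
can therefore choose $f\in\mathcal V$ with smooth zero locus $Z$, and with
$f\in\mathcal U_v$ for all $v\in S$.

\emph{Geometry.} By \eqref{eqbalance} and adjunction,
$\omega_Z^{-1}=\cO_Z(r)$. The variety $Z$ is a smooth ample divisor of
dimension at least $3$ in a smooth projective toric variety. By the Lefschetz
theorems it is geometrically connected and simply connected, and
$H^i(Z,\cO_Z)=0$ for $0<i<\dim Z$. So $Z$ is Fano if $r>0$, and Calabi--Yau if
$r=0$.

\emph{Brauer group.} The Lefschetz theorems also show that
$\Pic\overline X\to\Pic\overline Z$ is an isomorphism, and that
$H_2(Z(\CC),\ZZ)\cong H_2(X(\CC),\ZZ)$ is torsion free for any embedding
$k\subset\CC$. Thus $\Br\overline Z=0$. By (B1), restriction is an isomorphism
\[
A=B(X)\xrightarrow{\ \sim\ }\Br Z/\Br k .
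\]
Under it, $\varphi_Z$ sends $(x_v)_v$ to $\sum_v\ev_v(x_v)$.

\emph{Adelic points.} If $v\notin S$, then $Z(k_v)$ contains the non-empty set
$W_0(k_v)$, and $\ev_v=0$ by Theorem \ref{thmambient}(ii). If $v\in S$, then
$\ev_v(Z(k_v))=\Omega_v$ by Proposition \ref{proplocal}. Since $Z$ is
projective, $Z(\mathbb{A}_k)=\prod_vZ(k_v)$. Hence the image of $\varphi_Z$ is
\[
\sum_{v\in S}\Omega_v=\Omega .
\]

\emph{Rational points.} If $0\in\Omega$, then $1\in W\subset Z$ is a rational
point. If $0\notin\Omega$, there is none, because $\varphi_Z$ vanishes on
$Z(k)$.
\end{proof}

\appendix

\section{An explicit Fano model}

We illustrate Theorem \ref{thmwedge} with the norm one torus of a biquadratic
extension. Its cocharacter lattice is
\[
N=\{y\in\ZZ^3\mid y_1+y_2+y_3\equiv0\bmod2\},
\]
and the Galois group acts by changing an even number of signs.

The twelve vectors $\pm e_i\pm e_j$ ($i\neq j$) are the vertices of a
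cuboctahedron. Take the fan over its faces, and subdivide the six square cones
by the rays through $\pm2e_i$. The resulting fan $\Sigma$ has $18$ rays and
$32$ maximal cones. Up to signed permutations, these cones are generated by
\[
(e_1+e_2,\ e_1+e_3,\ e_2+e_3)\qquad\text{or}\qquad(2e_1,\ e_1+e_2,\ e_1+e_3).
\]
Both triples have determinant $\pm2$, so they are bases of $N$.

Give multiplicity $a$ to the rays $\pm e_i\pm e_j$, and multiplicity $b$ to the
rays $\pm2e_i$. There are two types of two-dimensional cones. Table
\ref{tablewalls} gives the degree of $\sum_im_id_i$ on the corresponding curves.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
cone & relation with the two adjacent rays & degree\\
\hline
$\langle2e_1,\ e_1+e_2\rangle$ & $(e_1+e_3)+(e_1-e_3)=2e_1$ & $2a-b$\\
$\langle e_1+e_2,\ e_1+e_3\rangle$ & $2e_1+(e_2+e_3)=(e_1+e_2)+(e_1+e_3)$ & $b-a$
\end{tabular}
\caption{Invariant curves for the fan $\Sigma$}
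\label{tablewalls}
\end{table}

So $m$ is admissible exactly when $a<b<2a$. The smallest choice is
$(a,b)=(2,3)$. It gives a Fano variety $X$ of geometric Picard number $15$ and
dimension $12\cdot2+6\cdot3-15=27$. In characteristic zero,
$\Br X/\Br k\cong\ZZ/2$ by Lemma \ref{lemnorm}.

\end{document}
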